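# A Short Proof of the High-SNR Capacity Theorem for Non-Coherent Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lapidoth showed that the capacity of a non-coherent fading network is $\kappa^*\log\log\mathrm{SNR}+O(1)$, where $\kappa^*$ is the length of the network's longest power chain. We give a short, self-contained proof with explicit constants. In the converse, one application of the data-processing inequality accounts for memory, feedback, and dependence between the links. What remains is a pointwise comparison of Gaussian densities.

## 1 Introduction

This paper concerns networks in which each receiver observes a randomly weighted sum of the transmitted signals in Gaussian noise. The terminals know the law of the weights but not their values. Some weights vanish identically, for example because a receiver is out of range of a transmitter. The others form a stationary ergodic process of finite power and finite differential entropy rate.

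Lapidoth [1] proved that at high signal-to-noise ratio (SNR) the capacity of such a network is

$$C=\kappa^*\log\log\mathrm{SNR}+O(1), \tag{1}$$

where the integer $\kappa^*$ depends only on which weights vanish. His upper bound allows cooperation and feedback, and his lower bound uses neither. Double-logarithmic growth had been found earlier by Taricco and Elia [2] for scalar Rayleigh fading, and by Lapidoth and Moser [3] for multiple-antenna channels.

The only earlier proof of (1) known to us is that of [1]. Its converse removes memory and feedback by an argument of Moser [4], conditions on the ordering of the input magnitudes, and peels off sub-networks one at a time. Each sub-network is treated by extending the bound of [3]. Simpler treatments exist for Rayleigh fading with a single input: Durisi and Bölcskei [5] use duality, and Godavarti [6] packs and covers the output laws on the scale of their log-variances.

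Our converse treats the whole network at once. Replacing the fading by independent and identically distributed (IID) Rayleigh fading costs an amount of relative entropy that depends neither on the SNR nor on the code. Under Rayleigh fading the output density is determined by the variances at the receivers. Up to bounded factors, these variances take at most $\kappa^*$ values above the noise floor, and describing each value takes about $\log\log\mathrm{SNR}$ nats.

The tools have precedents. Bounding mutual information with an auxiliary output law is the duality method of Topsøe [7] and of [3]. Changing the channel at a price in relative entropy is familiar from error exponents, as in Dueck and Körner [8]. Sun, Perlaza, Mary, and Gorce [9] use an IID Gaussian reference fading law, with such a price, to bound information densities on correlated fading channels. Our mixture over rounded variances is a two-part code in the sense of Rissanen [10]. The direct part streamlines the one in [1]: we keep its log-uniform inputs and its entropy estimate, and we use adjacent power intervals as Koch and Lapidoth [11] do for multipath channels.

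Section 2 gives the model and the theorem, Section 3 gives the proof, and Section 4 compares it with the original.

## 2 Channel Model and Main Result

Let $\mathcal T=\{1,\dots,n_{\rm T}\}$ index the transmitters and $\mathcal R=\{1,\dots,n_{\rm R}\}$ the receivers. At time $k$, the input $\mathbf x_k\in\mathbb C^{n_{\rm T}}$ produces the output

$$\mathbf Y_k=\mathbb H_k\mathbf x_k+\mathbf Z_k. \tag{2}$$

The noise vectors $\mathbf Z_k$ are IID $\mathcal N_{\mathbb C}(\mathbf 0,\mathsf I_{n_{\rm R}})$, and the matrix process $\{\mathbb H_k\}$ is stationary and ergodic. The fading, the noise, and the messages are independent. Logarithms are natural, and $\mathbf Y_1^n$ stands for $\mathbf Y_1,\dots,\mathbf Y_n$.

A set $\mathcal Z\subseteq\mathcal R\times\mathcal T$ lists the absent links, so that $H_k(r,t)=0$ for $(r,t)\in\mathcal Z$. Writing $H_k(\mathcal Z^{\rm c})$ for the remaining entries and $\|\cdot\|_{\rm F}$ for the Frobenius norm, we assume

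$$\beta:=\mathsf E\big[\|\mathbb H_1\|_{\rm F}^2\big]<\infty,\qquad
\bar h:=\lim_{n\to\infty}\frac1n\,h\big(H_1(\mathcal Z^{\rm c}),\dots,H_n(\mathcal Z^{\rm c})\big)>-\infty. \tag{3}$$

We consider two capacities, both for a decoder that sees all the outputs. For the single-user feedback capacity $C_{\rm SU,FB}(\mathcal E)$, one encoder chooses $\mathbf X_k$ as a function of the message and of $\mathbf Y_1^{k-1}$, subject to

$$\frac1n\sum_{k=1}^n\mathsf E\big[\|\mathbf X_k\|^2\big]\le\mathcal E. \tag{4}$$

For the multiple-access sum capacity $C_{\rm MAC}(\mathcal E)$, the transmitters encode independent messages separately and without feedback, subject to $|X_k(t)|^2\le\mathcal E$.

Receiver $r$ *hears* Transmitter $t$ if $(r,t)\notin\mathcal Z$. Let $\mathcal T_r$ be the set of transmitters that $r$ hears.

**Definition 1** ([1]). *A tuple $(t_1,\dots,t_\kappa)$ of transmitters is a power chain if for every $\nu$ some receiver $r_\nu$ hears $t_\nu$ and none of $t_1,\dots,t_{\nu-1}$. The greatest length of a power chain is denoted by $\kappa^*$.*

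**Theorem 2** (Lapidoth [1]). *Under the above assumptions,*

$$\limsup_{\mathcal E\to\infty}\big\{C_{\rm SU,FB}(\mathcal E)-\kappa^*\log\log\mathcal E\big\}<\infty \tag{5}$$

*and*

$$\limsup_{\mathcal E\to\infty}\big\{\kappa^*\log\log\mathcal E-C_{\rm MAC}(\mathcal E)\big\}<\infty. \tag{6}$$

*Furthermore, $\kappa^*$ scalar single-user detectors suffice for (6). There are transmitters $t_1,\dots,t_{\kappa^*}$, receivers $r_1,\dots,r_{\kappa^*}$, and, for each $\mathcal E>1$, an input $\mathbf X$ with independent components satisfying $|X(t)|^2\le\mathcal E$, such that*

$$\limsup_{\mathcal E\to\infty}\Big\{\kappa^*\log\log\mathcal E-\sum_{\nu=1}^{\kappa^*}I\big(X(t_\nu);Y(r_\nu)\big)\Big\}<\infty. \tag{7}$$

Since $C_{\rm MAC}(\mathcal E)\le C_{\rm SU,FB}(n_{\rm T}\mathcal E)$, both capacities obey (1). The 2004 preprint [1] states (6) and (7) for Gaussian $\mathbb H_1$. We do not need that assumption, but we claim no priority for dropping it. Lower bounds of this kind for non-Gaussian fading appear, for example, in [11, Proposition 5].

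## 3 Proof of Theorem 2

If $\kappa^*=0$, then every link is absent and both capacities are zero. We therefore assume $\kappa^*\ge1$.

### 3.1 The Converse

For an input $\mathbf x$, define the *level* of Receiver $r$ by

$$\ell_r=\Big\lfloor\log\Big(1+\max_{t\in\mathcal T_r}|x(t)|^2\Big)\Big\rfloor, \tag{8}$$

where an empty maximum is zero.

**Lemma 3.** *For every $\mathbf x$, the levels take at most $\kappa^*$ distinct positive values.*

*Proof.* Suppose that $\ell_{r_1}>\dots>\ell_{r_\kappa}>0$, and let $t_\nu$ attain the maximum in (8) for $r_\nu$. If $\eta<\nu$, then $r_\nu$ does not hear $t_\eta$, for otherwise $\ell_{r_\nu}\ge\ell_{r_\eta}$. Thus $(t_1,\dots,t_\kappa)$ is a power chain. □

The *Rayleigh network* is the channel (2) in which the fading entries outside $\mathcal Z$ are IID $\mathcal N_{\mathbb C}(0,1)$ across links and time. It is memoryless. With $g_s(y)=(\pi s)^{-1}e^{-|y|^2/s}$, its transition density is

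$$W(\mathbf y|\mathbf x)=\prod_{r\in\mathcal R}g_{s_r}\big(y(r)\big),\qquad s_r=1+\sum_{t\in\mathcal T_r}|x(t)|^2 .$$

**Lemma 4.** *Let $c=n_{\rm R}\log\big(e\,n_{\rm T}(\kappa^*+1)\big)$. For every $a>0$ there is a probability density $q$ on $\mathbb C^{n_{\rm R}}$ such that, for all $\mathbf x$ and $\mathbf y$,*

$$\log\frac{W(\mathbf y|\mathbf x)}{q(\mathbf y)}\le\kappa^*\log(1+a)+\frac{\kappa^*}{a}\log\big(1+\|\mathbf x\|^2\big)+c. \tag{9}$$

*Proof.* Let $q$ be the density of the vector generated as follows. Draw $J_1,\dots,J_{\kappa^*}$ independently from the geometric law

$$\Pr[J=j]=\frac{(1+1/a)^{-j}}{1+a}\ge\frac{e^{-j/a}}{1+a},\qquad j=0,1,2,\dots$$

Each receiver $r$ then independently picks a uniformly random entry $L_r$ of the list $(0,J_1,\dots,J_{\kappa^*})$ and outputs an $\mathcal N_{\mathbb C}(0,n_{\rm T}e^{L_r+1})$ sample.

Fix $\mathbf x$. By Lemma 3, its positive levels fit into a list $(j_1,\dots,j_{\kappa^*})$, padded with zeros if necessary. Each $j_\nu$ is at most $\log(1+\|\mathbf x\|^2)$. Considering the event that this list is drawn and that every receiver picks its own level, we get

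$$\Pr[L_r=\ell_r\text{ for all }r]\ge(1+a)^{-\kappa^*}\big(1+\|\mathbf x\|^2\big)^{-\kappa^*/a}(\kappa^*+1)^{-n_{\rm R}}. \tag{10}$$

Put $v_r=n_{\rm T}e^{\ell_r+1}$. By (8) we have $e^{\ell_r}\le s_r\le v_r$, so pointwise

$$g_{v_r}\ge\frac{s_r}{v_r}\,g_{s_r}\ge\frac{g_{s_r}}{e\,n_{\rm T}}.$$

Hence $q(\mathbf y)\ge\Pr[L_r=\ell_r\text{ for all }r]\,(e\,n_{\rm T})^{-n_{\rm R}}\,W(\mathbf y|\mathbf x)$, and (10) gives (9). □

We now prove (5). Let $D_n$ be the relative entropy of the true law of $\mathbb H_1^n$ with respect to the Rayleigh law. Writing out the Gaussian density gives

$$D_n=n|\mathcal Z^{\rm c}|\log\pi+n\beta-h\big(H_1(\mathcal Z^{\rm c}),\dots,H_n(\mathcal Z^{\rm c})\big).$$

By (3), $D_n/n$ tends to the finite limit $\Delta=|\mathcal Z^{\rm c}|\log\pi+\beta-\bar h$.

Take a feedback code satisfying (4), with message $M$ and encoding maps $\mathbf x_k(m,\mathbf y_1^{k-1})$. Given $M=m$, the recursion (2) expresses $\mathbf Y_1^n$ as a fixed function of $(\mathbb H_1^n,\mathbf Z_1^n)$. Let $p_m$ and $w_m$ be the resulting densities of $\mathbf Y_1^n$ under the true fading and under Rayleigh fading. The function and the noise law are the same in both cases, so the data-processing inequality gives

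$$D(p_m\|w_m)\le D_n. \tag{11}$$

Because the Rayleigh network is memoryless,

$$w_m(\mathbf y_1^n)=\prod_{k=1}^nW\big(\mathbf y_k\,\big|\,\mathbf x_k(m,\mathbf y_1^{k-1})\big). \tag{12}$$

Take $q$ from Lemma 4 with $a=\log(1+\mathcal E)$. With all expectations under the true law,

$$\begin{aligned}
I(M;\mathbf Y_1^n)
&\le\mathsf E\left[\log\frac{p_M(\mathbf Y_1^n)}{\prod_kq(\mathbf Y_k)}\right]\\
&=\mathsf E\left[\log\frac{p_M(\mathbf Y_1^n)}{w_M(\mathbf Y_1^n)}\right]+\sum_{k=1}^n\mathsf E\left[\log\frac{W(\mathbf Y_k|\mathbf X_k)}{q(\mathbf Y_k)}\right]\\
&\le D_n+n\big(\kappa^*\log(1+a)+\kappa^*+c\big).
\end{aligned}$$

The first inequality holds because its two sides differ by the relative entropy of the law of $\mathbf Y_1^n$ with respect to $q^{\otimes n}$. The equality is (12). The last step uses (11), (9), and the bound $\frac1n\sum_k\mathsf E[\log(1+\|\mathbf X_k\|^2)]\le a$, which follows from (4) by Jensen's inequality.

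Fano's inequality now yields, for every $\mathcal E>0$,

$$C_{\rm SU,FB}(\mathcal E)\le\kappa^*\log\big(1+\log(1+\mathcal E)\big)+\kappa^*+c+\Delta. \tag{13}$$

This proves (5).

### 3.2 The Direct Part

Fix a longest power chain $(t_1,\dots,t_{\kappa^*})$, with receivers $r_1,\dots,r_{\kappa^*}$ as in Definition 1. Let $\mathcal E>1$ and $b=(\log\mathcal E)/\kappa^*$. Transmitters outside the chain send zero. Those in the chain send independent symbols, with $X(t_\nu)$ having density

$$\frac1{\pi b|x|^2}\quad\text{on the annulus}\quad e^{(\kappa^*-\nu)b}\le|x|^2\le e^{(\kappa^*-\nu+1)b}. \tag{14}$$

These symbols have mean zero, and almost surely

$$\mathcal E\ge|X(t_1)|^2\ge\dots\ge|X(t_{\kappa^*})|^2\ge1. \tag{15}$$

Fix $\nu$, drop the time index, and abbreviate $X=X(t_\nu)$, $Y=Y(r_\nu)$, and $H=H(r_\nu,t_\nu)$.

We first check that $\mathsf E[\log|H|]>-\infty$. By (3) and the subadditivity of differential entropy, $h(H)$ is finite. The relative entropy of the law of $H$ with respect to the density $e^{-|z|}/(2\pi|z|)$ on $\mathbb C$ is nonnegative, so

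$$\mathsf E[\log|H|]\ge h(H)-\log(2\pi)-\mathsf E[|H|]>-\infty .$$

Since $r_\nu$ hears no earlier member of the chain,

$$Y=HX+V,\qquad V=Z(r_\nu)+\sum_{\eta>\nu}H(r_\nu,t_\eta)X(t_\eta),$$

and $(H,V)$ is independent of $X$. Conditioning on $(H,V)$ and using (14) gives

$$h(Y)\ge h(X)+\mathsf E\big[\log|H|^2\big]=\log(\pi b)+\mathsf E\big[\log|X|^2\big]+\mathsf E\big[\log|H|^2\big]. \tag{16}$$

In $\mathsf E[|Y|^2\mid X]$, every cross term contains an independent factor of mean zero and thus vanishes. By (15), the other terms sum to at most $(1+\beta)|X|^2$. The Gaussian maximum-entropy bound therefore gives

$$h(Y|X)\le\log\big(\pi e(1+\beta)\big)+\mathsf E\big[\log|X|^2\big]. \tag{17}$$

Subtracting (17) from (16), we obtain

$$I_\nu:=I\big(X(t_\nu);Y(r_\nu)\big)\ge\log\log\mathcal E+\mathsf E\big[\log|H(r_\nu,t_\nu)|^2\big]-\log\big(e\kappa^*(1+\beta)\big). \tag{18}$$

Summing over $\nu$ proves (7).

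Finally, the rates $I_\nu$ are simultaneously achievable by the standard random-coding argument, which we include for completeness. Let $i_\nu(x;y)$ be the information density of $(X(t_\nu),Y(r_\nu))$, and let $0<\rho_\nu<\theta_\nu<I_\nu$. Transmitter $t_\nu$ draws $\lceil e^{n\rho_\nu}\rceil$ codewords with IID symbols from (14). Receiver $r_\nu$ looks for a unique codeword in that codebook satisfying

$$\sum_{k=1}^n i_\nu\big(x_k;Y_k(r_\nu)\big)>n\theta_\nu .$$

Averaged over the codebooks, the inputs and the noise are IID and independent of the ergodic fading, so the joint process is ergodic. The transmitted codeword therefore passes the test with probability tending to one. Any other codeword is independent of the outputs, so the exponential of its sum has mean one. By Markov's inequality it passes with probability at most $e^{-n\theta_\nu}$.

A union bound shows that all $\kappa^*$ detectors succeed with probability tending to one. Thus $C_{\rm MAC}(\mathcal E)\ge\sum_\nu I_\nu$, and (6) follows from (18). □

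## 4 Discussion and Summary

We have proved Theorem 2 in the non-asymptotic forms (13) and (18), using only textbook information inequalities and the ergodic theorem. The argument is shorter than that of [1] in four places.

1. Inequality (11) replaces both the reduction to memoryless fading without feedback [1, Appendix A] and the estimates of the dependence between sub-networks. The fading law enters the converse only through the number $\Delta$.
2. Lemma 3 replaces the conditioning on permutations, the partitions of the transmitters and receivers, and the induction over phases.
3. Lemma 4 replaces [1, Lemma 3], together with the duality estimate and the asymptotic analysis that it imports from [3].
4. The direct part bounds $I(X(t_\nu);Y(r_\nu))$ without conditioning on the interfering inputs. No second argument is needed to remove that conditioning, and the power intervals need no gaps between them.

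We have not optimized the constants, and the proof does not identify the $O(1)$ term in (1).
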